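\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\begin{center}

{\Large\bf A short proof of the automorphism theorem\\
\medskip
for Chevalley groups of types $A_l, D_l, E_l$\\
\medskip
over local rings with $1/2$}

\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{center}
{\bf Abstract.}
\end{center}

We give a short proof of Bunina's theorem that the automorphisms of an
elementary adjoint Chevalley group of type $A_l$ ($l\ge 2$), $D_l$ or $E_l$
over a commutative local ring with $1/2$ are obtained from ring automorphisms
and conjugations in the adjoint representation. The proof is the same for all
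types and replaces the matrix calculations by the uniqueness of the Gauss
decomposition. It also shows that the conjugation is a product of an inner,
a diagonal and a graph automorphism.

\section*{Introduction}

Let $\Phi$ be a root system of type $A_l$ ($l\ge2$), $D_l$ ($l\ge4$) or $E_l$
($l=6,7,8$), and let $R$ be a commutative local ring with $1/2$. The
automorphisms of the elementary adjoint Chevalley group $E_{\ad}(\Phi,R)$ were
determined by E.\,I.~Bunina~\cite{Bun1}. The purpose of this paper is to
prove her theorem in a simpler way.

Over fields the description is due to R.~Steinberg~\cite{St1,St2},
J.~Humphreys~\cite{Hum}, and A.~Borel and J.~Tits~\cite{BT}. Linear groups
over rings were treated, among others, by W.\,C.~Waterhouse~\cite{Wat} and
V.\,M.~Petechuk~\cite{Pet}. The proof in~\cite{Bun1} develops Petechuk's
method. After reduction modulo the radical, successive changes of basis
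normalize the images of the diagonal involutions, the Weyl elements, the
elements $x_\alpha(1)$ and the torus. Its central step is a system of $27$
equations. The normalizer of the group was then found in~\cite{Bun2}, and the
theorem for arbitrary commutative rings in~\cite{Bun3} depends on these local
results.

A.\,A.~Klyachko~\cite{Kl} gave a proof without calculations for rings that
have no additive torsion and contain $1/m$ for a suitable integer~$m$.
P.~Gvozdevsky~\cite{Gv} proved a theorem on isotropic groups that includes
Bunina's. He shows that certain auxiliary schemes are smooth, by long
infinitesimal computations, and uses a description of root subgroups by
commutation conditions and faithfully flat descent. Extension of the ring
followed by descent is also used for twisted groups by E.\,I.~Bunina and
D.\,H.~Makadiya~\cite{BM1,BM2}; in~\cite{BM1} it comes after a matrix
normalization in the style of~\cite{Bun1}.

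From \cite{Pet,Bun1} we take the reduction to the residue field and the use
of diagonal involutions, and from \cite{Gv,BM1} the idea of enlarging the
ring. The simplification comes from normalizing the involutions \emph{inside
the Chevalley group}, and not by an arbitrary change of basis. Over the
henselization of~$R$ this needs only square roots. The image of $x_\alpha(t)$
then still has a Gauss decomposition, and the involutions force almost all of
its factors to be trivial. The few remaining factors are removed by hand, for
all $t$ at once. The images of Weyl elements and of general torus elements are
never computed, and no system of equations has to be solved. This step can be
seen as a nonlinear form of the weight argument for first cohomology groups
in~\cite{CPS}; a related rigidity theorem for $\mathrm{SL}_n$ over complete
local rings is in~\cite{Dor}.

Apart from the basic formulas for Chevalley groups, we use three classical
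facts: the openness of the big cell, Hensel's lemma, and the theorem over
fields, which \cite{Bun1} and~\cite{Gv} also assume. They are stated in
Section~1. No theorem on automorphisms, normal subgroups or centralizers over
rings is used.

\section{Definitions and the main theorem}

All rings are commutative and contain $1/2$. We normalize $\Phi$ by
$(\alpha,\alpha)=2$. For roots $\beta\ne\pm\alpha$ we have
$(\alpha,\beta)\in\{0,\pm1\}$, and $\alpha+\beta$ is a root exactly when
$(\alpha,\beta)=-1$. Since $\Phi$ is irreducible of rank at least~$2$, any two
roots are joined by a chain of roots in which neighbours have scalar
product~$\pm1$. In particular, for each $\alpha$ there is a root $\gamma$ with
$(\alpha,\gamma)=1$. The Weyl group is transitive on~$\Phi$.

For a ring $S$, let $V_S\cong S^n$ be the Lie algebra over $S$ with the
Chevalley basis $e_\alpha$ ($\alpha\in\Phi$), $H_\alpha$ ($\alpha$ simple).
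For every root $\alpha$ put $H_\alpha=[e_\alpha,e_{-\alpha}]$. This vector
belongs to a basis of $V_S$, because $\alpha$ is simple for some choice of
positive roots. Put
$$
X_\alpha=\ad e_\alpha,\qquad x_\alpha(t)=1+tX_\alpha+t^2X_\alpha^2/2 .
$$
The operator $X_\alpha^2$ sends $e_{-\alpha}$ to $-2e_\alpha$ and annihilates
the other vectors of the Chevalley basis. We have
\begin{equation}\label{log}
X_\alpha=\tfrac12\bigl(x_\alpha(1)-x_\alpha(1)^{-1}\bigr)
\end{equation}
and
\begin{equation}\label{act}
\begin{aligned}
x_\alpha(t)e_{-\alpha}&=e_{-\alpha}+tH_\alpha-t^2e_\alpha,\\
x_\alpha(t)H_\beta&=H_\beta-(\alpha,\beta)\,t\,e_\alpha,\\
x_\alpha(t)e_\beta&=
\begin{cases}
e_\beta\pm t\,e_{\alpha+\beta}&\text{if }(\alpha,\beta)=-1,\\
e_\beta&\text{if }(\alpha,\beta)\ge0.
\end{cases}
\end{aligned}
\end{equation}

The \emph{elementary adjoint Chevalley group} $E(S)=E_{\ad}(\Phi,S)$ is
generated by all $x_\alpha(t)$, $t\in S$. The positive and the negative roots
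give nilpotent subgroups $U(S)$ and $U^-(S)$. The \emph{torus} is
$T(S)=\Hom(\mathbb Z\Phi,S^*)$. We write $\beta(\tau)$ for the value of
$\tau\in T(S)$ at~$\beta$; the element $\tau$ multiplies $e_\beta$ by
$\beta(\tau)$ and fixes all~$H_\beta$. Both $E(S)$ and $T(S)$ preserve the Lie
bracket. With $w_\alpha=x_\alpha(1)x_{-\alpha}(-1)x_\alpha(1)$, the following
relations hold (see~\cite{St2}).

\smallskip
(R1) $x_\alpha(t)x_\alpha(u)=x_\alpha(t+u)$.

(R2) The commutator $[x_\alpha(t),x_\beta(u)]$ is $1$ if
$(\alpha,\beta)\ge0$, and is $x_{\alpha+\beta}(\pm tu)$ if
$(\alpha,\beta)=-1$. The sign depends only on $\alpha$ and $\beta$.

(R3) $\tau x_\beta(t)\tau^{-1}=x_\beta(\beta(\tau)t)$ for $\tau\in T(S)$.

(R4) $w_\alpha e_\beta=\pm e_{s_\alpha\beta}$ and
$w_\alpha x_\beta(t)w_\alpha^{-1}=x_{s_\alpha\beta}(\pm t)$, where $s_\alpha$
is the reflection in~$\alpha$.

(R5) The involution $h_\alpha(-1)=w_\alpha^2$ lies in $T(S)$, and
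$\beta(h_\alpha(-1))=(-1)^{(\alpha,\beta)}$.

\smallskip
By (R2), the group $E(S)$ is perfect.

\smallskip
{\bf Ring automorphisms.} An automorphism $\rho$ of $R$, applied to matrix
entries, gives an automorphism of $E(R)$, also denoted by~$\rho$. It sends
$x_\alpha(t)$ to $x_\alpha(\rho(t))$.

\smallskip
{\bf Conjugations.} We write $i_C(x)=CxC^{-1}$. If $C\in\GL(V_R)$ normalizes
$E(R)$, then $i_C$ is an automorphism of $E(R)$. It is called \emph{inner} for
$C\in E(R)$ and \emph{diagonal} for $C\in T(R)$. A symmetry of the Dynkin
diagram defines an automorphism $\delta$ of the Lie algebra over $\mathbb Z$
that permutes the vectors $\pm e_\alpha$. We call $\delta$ a \emph{graph
matrix} and $i_\delta$ a \emph{graph automorphism}. Graph matrices normalize
$E(R)$ and $T(R)$.

\begin{theorem}\label{main}
Let $\Phi$ be of type $A_l$ $(l\ge2)$, $D_l$ $(l\ge4)$ or $E_l$ $(l=6,7,8)$,
and let $R$ be a commutative local ring with $1/2$. Every automorphism of
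$E_{\ad}(\Phi,R)$ has the form $i_C\circ\rho$, where $\rho$ is an automorphism
of $R$ and $C\in\GL(V_R)$ normalizes $E_{\ad}(\Phi,R)$. Moreover, one can take
$C\in E(R)\,T(R)\,\delta$ for a graph matrix~$\delta$.
\end{theorem}

The first assertion is the main theorem of~\cite{Bun1}; the second was
obtained in~\cite{Bun2}.

We now state the three facts that we quote. Let $G$ be the adjoint
Chevalley--Demazure group scheme of type~$\Phi$. It is a smooth closed
subgroup scheme of $\GL_n$, and $G(S)$ contains $E(S)$ and $T(S)$
\cite{Ch,Bor}. For a local ring $S$, a bar denotes reduction modulo the
maximal ideal, and
$$
K(S)=\{g\in G(S)\mid \bar g=1\}.
$$

{\bf (A) Gauss decomposition} \cite{Ch,Bor}. \emph{Choose any system of
positive roots, and order the roots by height. The map
\begin{equation}\label{gauss}
\bigl(\tau,(c_\beta)_{\beta\in\Phi}\bigr)\longmapsto
\tau\prod_{\beta>0}x_\beta(c_\beta)\prod_{\beta<0}x_\beta(c_\beta)
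\end{equation}
is an open immersion $T\times\mathbb A^{|\Phi|}\to G$.} Thus a decomposition
of the form~\eqref{gauss} is unique. If $S$ is local, then $g\in G(S)$ has
such a decomposition as soon as $\bar g$ has one. In particular,
$K(S)\subseteq T(S)U(S)U^-(S)$.

\smallskip
{\bf (B) Hensel's lemma} \cite[17.11.2, 18.5.11, 18.6.6]{EGA}. \emph{A local
ring $R$ with maximal ideal $J$ and residue field $k$ is a subring of its
henselization~$S$, a local ring with maximal ideal $JS$ and residue field~$k$.
Let $f$ be a morphism of smooth $S$-schemes whose differential at a $k$-point
$p$ of the closed fibre is bijective. Then $f$ maps the $S$-points reducing to
$p$ bijectively onto the $S$-points reducing to $f(p)$.}

\smallskip
{\bf (C) The case of a field} (\cite[Theorems 5 and 30]{St2}, and
\cite[\S8]{BT} for arbitrary infinite fields). \emph{For a field $k$ the group
$E(k)$ is simple. Each of its automorphisms has the form
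$i_{x\tau\delta}\circ\sigma$, where $x\in E(k)$, $\tau\in T(k)$, $\delta$ is a
graph matrix and $\sigma$ is an automorphism of~$k$.}

\section{Reduction to a special automorphism}

From now on $R$ is a local ring with $1/2$, $k$ is its residue field, and $S$
is its henselization. The first lemma is a case of Abe's description of normal
subgroups~\cite{Abe}. We prove it directly, by the argument that Iwasawa and
Tits used to prove simplicity (see~\cite{Tits}).

\begin{lemma}\label{normal}
Every proper normal subgroup of $E(R)$ is contained in $K(R)$.
\end{lemma}

\begin{proof}
Let $F$ be a normal subgroup not contained in $K(R)$. Since $E(k)$ is simple,
$F$ maps onto $E(k)$. Write $U=U(R)$ and $U^-=U^-(R)$. Let $w$ be a product of
elements $w_\alpha$ representing the longest element of the Weyl group, so
that conjugation by $w$ interchanges $U$ and~$U^-$. Choose $f\in F$ with
$\bar f=\bar w$. By~(A), for some $\tau\in T(R)$,
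$$
f\in\tau UU^-w=U\,\tau w\,U .
$$
Hence the subgroup $FU$ contains $\tau w$, and so it contains
$(\tau w)U(\tau w)^{-1}=U^-$. Thus $FU=E(R)$. The group $E(R)/F$ is therefore
both nilpotent and perfect, and $F=E(R)$.
\end{proof}

Call a homomorphism $\psi\colon E(R)\to G(S)$ \emph{special} if, for some
automorphism $\sigma$ of~$k$,
$$
\overline{\psi(x_\alpha(t))}=x_\alpha(\sigma(\bar t\,))
\qquad(\alpha\in\Phi,\ t\in R).
$$
If $\psi$ is special and $g\in K(S)$, then $i_g\circ\psi$ is special.

\begin{proposition}\label{reduce}
For every automorphism $\varphi$ of $E(R)$ there are a graph matrix $\delta$
and an element $c\in E(R)T(R)\delta$ such that the automorphism
$i_c^{-1}\circ\varphi$ is special.
\end{proposition}

\begin{proof}
By Lemma~\ref{normal}, the kernel of the surjection $E(R)\to E(k)$ is the
greatest proper normal subgroup of $E(R)$. So $\varphi$ induces an
automorphism of $E(k)$, which we write as $i_{x\tau\delta}\circ\sigma$ by~(C).
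Lifting $x$ to $E(R)$ and $\tau$ to $T(R)$ gives~$c$.
\end{proof}

\section{Images of the involutions $h_\alpha(-1)$}

Let $D$ be the group generated by all $h_\alpha(-1)$. It is a finite abelian
group of exponent~$2$, contained in $E(R)\cap T(R)$. We apply the classical
observation that two involutions are conjugate by a suitable square root of
their product. This is the only reason for passing from $R$ to~$S$.

\begin{proposition}\label{invol}
If $\psi$ is special, there is $g\in K(S)$ such that $i_g^{-1}\circ\psi$ is
the identity on~$D$.
\end{proposition}

\begin{proof}
The differential of the morphism $G\to G$, $r\mapsto r^2$, at the identity is
multiplication by~$2$. By~(B), every element of $K(S)$ has a unique square
root in $K(S)$.

Let $d\in D$. Since $d$ is a word in the elements $x_\alpha(\pm1)$, the
element $q=\psi(d)d$ lies in $K(S)$. Let $r\in K(S)$ be its square root. We
have $dqd^{-1}=q^{-1}$, so $drd^{-1}=r^{-1}$ by uniqueness. Hence
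$$
rdr^{-1}=r^2d=\psi(d),
$$
that is, $i_r^{-1}\circ\psi$ fixes~$d$. If $\psi$ already fixes some
$d'\in D$, then $d'$ commutes with $d$ and $\psi(d)$, hence with $q$, and by
uniqueness with~$r$. So $i_r^{-1}\circ\psi$ still fixes~$d'$. It remains to
repeat this step for each element of $D$ in turn.
\end{proof}

\section{Images of the elements $x_\alpha(t)$}

In the next two lemmas $\psi$ is special and is the identity on~$D$.

\begin{lemma}\label{rankone}
For all $\alpha\in\Phi$ and $t\in R$,
$$
\psi(x_\alpha(t))=\tau\,x_\alpha(b)\,x_{-\alpha}(a),
$$
where $\tau\in T(S)$, $a,b\in S$, $\bar\tau=1$ and $\bar b=\sigma(\bar t\,)$.
\end{lemma}

\begin{proof}
By (R5), each root defines a nontrivial character $D\to\{\pm1\}$. Let
$[\alpha]$ be the set of roots that define the same character as~$\alpha$. For
$\beta,\beta'\in[\alpha]$, evaluation at $h_\beta(-1)$ shows that
$(\beta,\beta')$ is even. So any two roots in $[\alpha]$ are equal, opposite
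or orthogonal.

Choose the positive roots so that $\alpha>0$, and put $y=\psi(x_\alpha(t))$.
By~(A), $y$ has a decomposition~\eqref{gauss}, with $\bar\tau=1$ and
$\bar c_\alpha=\sigma(\bar t\,)$. If $\beta\notin[\alpha]$, there is $d\in D$
with $\alpha(d)=1$ and $\beta(d)=-1$. The element $d$ commutes with
$x_\alpha(t)$, so $d=\psi(d)$ commutes with~$y$. By (R3) and the uniqueness of
the decomposition, $c_\beta=-c_\beta$, and so $c_\beta=0$. Since root elements
of orthogonal roots commute, we obtain
\begin{equation}\label{class}
y=\tau\prod_{\beta\in[\alpha],\ \beta>0}x_\beta(c_\beta)\,x_{-\beta}(c_{-\beta}).
\end{equation}

It remains to remove the factors with $\beta\ne\alpha$ (such roots $\beta$
exist in types $A_3$ and~$D_l$). Fix one of them, and let $M$ be the free
module with basis $e_\beta,H_\beta,e_{-\beta}$. By~\eqref{act}, root elements
of roots orthogonal to $\beta$ act trivially on~$M$. Thus $y$ preserves $M$
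and acts on it as $\tau x_\beta(c_\beta)x_{-\beta}(c_{-\beta})$.
Formula~\eqref{class} for the roots $\pm\beta$ shows in the same way that the
elements $z_\pm=\psi(x_{\pm\beta}(1))$ and their inverses preserve~$M$. They
commute with $y$, because $(\alpha,\beta)=0$.

Let $Z_\pm$ be the restriction of $\frac12(z_\pm-z_\pm^{-1})$ to~$M$.
By~\eqref{log}, it reduces to $X_{\pm\beta}$. On $M$ the operator $X_\beta^2$
is $-2$ times the matrix unit taking $e_{-\beta}$ to $e_\beta$, while
$$
X_{-\beta}\colon\quad e_\beta\mapsto-H_\beta,\qquad
H_\beta\mapsto2e_{-\beta},\qquad e_{-\beta}\mapsto0 .
$$
So the nine products $Z_-^iZ_+^2Z_-^j$, $0\le i,j\le2$, reduce to nonzero
multiples of the nine matrix units. As $S$ is local, they form a basis of
$\End_S(M)$. Since $y$ commutes with them, it is a scalar on~$M$. The
coefficient of $H_\beta$ in $ye_{-\beta}$ is $c_\beta$, so $c_\beta=0$. The
coefficient of $H_\beta$ in $ye_\beta$ is then $-c_{-\beta}$, so
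$c_{-\beta}=0$.
\end{proof}

\begin{lemma}\label{root}
In Lemma~\ref{rankone} we have $a=0$ and $\tau=1$.
\end{lemma}

\begin{proof}
Choose a root $\gamma$ with $(\alpha,\gamma)=1$. By (R2) the elements
$$
y=\psi(x_\alpha(t))=\tau x_\alpha(b)x_{-\alpha}(a),\qquad
z=\psi(x_\gamma(1))=\tau'x_\gamma(b')x_{-\gamma}(a')
$$
commute, and $b'$ is invertible by Lemma~\ref{rankone}. We compare the
coefficients of $e_{-\alpha}$ in $zye_{-\gamma}$ and $yze_{-\gamma}$. Give
$e_\beta$ the weight $\beta$ and $H_\beta$ the weight~$0$. Then $y$ changes
weights only by multiples of~$\alpha$, and $z$ only by multiples of~$\gamma$.

By~\eqref{act}, $ye_{-\gamma}\in Se_{-\gamma}+Se_{\alpha-\gamma}$. So all
weights occurring in $zye_{-\gamma}$ lie in $\mathbb Z\gamma$ or
$\alpha+\mathbb Z\gamma$, and the first coefficient is~$0$. On the other hand,
$ze_{-\gamma}\in b'H_\gamma+Se_\gamma+Se_{-\gamma}$. The vectors
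$ye_{\pm\gamma}$ do not involve $e_{-\alpha}$, and
$$
yH_\gamma=\tau x_\alpha(b)(H_\gamma+ae_{-\alpha}).
$$
So the second coefficient is $ab'\alpha(\tau)^{-1}$. Hence $a=0$.

The element $d=h_\gamma(-1)$ conjugates $x_\alpha(t)$ to its inverse, and
therefore does the same to $y=\tau x_\alpha(b)$. Thus
$$
1=dyd^{-1}y=\tau x_\alpha(-b)\,\tau x_\alpha(b)
=\tau^2x_\alpha\bigl(b-\alpha(\tau)^{-1}b\bigr).
$$
By the uniqueness in~(A), $\tau^2=1$. The matrix $\tau+1$ reduces to $2$, so
it is invertible, and $\tau=1$.
\end{proof}

\begin{proposition}\label{rigid}
For every special homomorphism $\psi$ there are $g\in K(S)$ and a ring
homomorphism $\rho\colon R\to S$ with $\rho(1)=1$ such that
$$
\psi(x_\alpha(t))=g\,x_\alpha(\rho(t))\,g^{-1}\qquad(\alpha\in\Phi,\ t\in R).
$$
\end{proposition}

\begin{proof}
We are free to conjugate $\psi$ by elements of $K(S)$. By
Proposition~\ref{invol} and Lemmas \ref{rankone} and~\ref{root}, we may
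therefore assume that $\psi(x_\alpha(t))=x_\alpha(\rho_\alpha(t))$ for some
maps $\rho_\alpha\colon R\to S$ with $\overline{\rho_\alpha(1)}=1$. These maps
are additive by (R1), and then (R2) gives
\begin{equation}\label{mult}
\rho_{\alpha+\beta}(tu)=\rho_\alpha(t)\rho_\beta(u)
\qquad\text{if }(\alpha,\beta)=-1 .
\end{equation}

Conjugating by an element of $T(S)\cap K(S)$, we make $\rho_\alpha(1)=1$ for
all simple roots. By~\eqref{mult} and induction on the height, this then holds
for all positive roots. It holds for the negative roots too, since for
$(\alpha,\gamma)=1$ we have
$$
\rho_\gamma(1)=\rho_\alpha(1)\rho_{\gamma-\alpha}(1)
=\rho_\alpha(1)\rho_{-\alpha}(1)\rho_\gamma(1).
$$
Putting $u=1$ or $t=1$ in~\eqref{mult}, we now get
$\rho_\alpha=\rho_{\alpha+\beta}=\rho_\beta$. So $\rho_\alpha=\rho_\gamma$
whenever $(\alpha,\gamma)=\pm1$, and all $\rho_\alpha$ are equal to one
map~$\rho$. It is multiplicative by~\eqref{mult}.
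\end{proof}

\section{Return to the ring $R$, proof of the main theorem}

To show that the conjugating element is defined over $R$, we use the rank one
operator $X_\alpha^2=(x_\alpha(1)-1)^2$, which also appears in the last
section of~\cite{Bun1}.

\begin{lemma}\label{descent}
If $g\in K(S)$ and $gx_\beta(1)g^{-1}\in\GL_n(R)$ for all $\beta\in\Phi$, then
$g\in K(R)$.
\end{lemma}

\begin{proof}
By~\eqref{log}, all matrices $Y_\beta=gX_\beta g^{-1}$ have entries in~$R$.
Fix a root~$\alpha$. Then $X_\alpha^2g^{-1}e_{-\alpha}=\lambda e_\alpha$ for
some $\lambda\in S$ with $\bar\lambda=-2$, and
$$
\lambda ge_\alpha=Y_\alpha^2e_{-\alpha}\in V_R .
$$
So the $R$-module $P=\{v\in V_R\mid\lambda gv\in V_R\}$ contains~$e_\alpha$.
It is invariant under every $X_\beta$, because
$\lambda gX_\beta v=Y_\beta\lambda gv$, and hence under every~$w_\beta$. By
(R4) it contains all $e_\beta$, and then also all $H_\beta=X_\beta e_{-\beta}$.
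Thus $P=V_R$, that is, $\lambda g$ has entries in~$R$.

By~(A), $g$ preserves the bracket, so
$$
\lambda\cdot(\lambda gH_\alpha)=[\lambda ge_\alpha,\lambda ge_{-\alpha}]\in V_R .
$$
The vector $\lambda gH_\alpha\in V_R$ reduces to $-2H_\alpha\ne0$, so one of
its coordinates is invertible in~$R$. Hence $\lambda\in R$, and
$\lambda\in R^*$ since $\bar\lambda\ne0$. Therefore $g$ has entries in $R$,
and $g\in\GL_n(R)$ since $\bar g=1$. As $G$ is closed in $\GL_n$, we have
$G(S)\cap\GL_n(R)=G(R)$, and so $g\in K(R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\varphi$ be an automorphism of $E(R)$. Take $c\in E(R)T(R)\delta$ from
Proposition~\ref{reduce}, and apply Proposition~\ref{rigid} to
$\psi=i_c^{-1}\circ\varphi$. This gives $g\in K(S)$ and $\rho\colon R\to S$.
Since $gx_\alpha(1)g^{-1}=\psi(x_\alpha(1))\in E(R)$, Lemma~\ref{descent}
and~(A) show that $g\in K(R)\subseteq T(R)E(R)$. Hence $C=cg$ lies in
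$E(R)T(R)\delta$ and normalizes $E(R)$.

The map $\theta=i_C^{-1}\circ\varphi$ is thus an automorphism of $E(R)$, and
$$
\theta(x_\alpha(t))=x_\alpha(\rho(t))\qquad(\alpha\in\Phi,\ t\in R).
$$
By~\eqref{act}, one of the entries of the matrix $x_\alpha(s)$ is $\pm s$.
So $\rho(R)\subseteq R$. Conversely, all matrices in $E(R)=\theta(E(R))$ have
entries in the subring $\rho(R)$, so $R\subseteq\rho(R)$. Finally, $\rho$ is
injective because $\theta$ is. Therefore $\rho$ is an automorphism of $R$, and
$\varphi=i_C\circ\rho$.
\end{proof}

\end{document}
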